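\documentclass{amsart}
\usepackage{amssymb,amsmath,fullpage,tikz}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\Ga}{\Gamma}
\newcommand{\p}{\partial}
\newcommand{\val}{\mathrm{val}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\OGC}{\mathsf{OGC}}
\newcommand{\ORGC}{\mathsf{ORGC}}
\newcommand{\sRGC}{\Delta\mathsf{RGC}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cross}[4]{\begin{tikzpicture}[baseline=-0.6ex,>=stealth,scale=0.7]
\node[circle,fill,inner sep=1.3pt] (c) at (0,0) {};
\draw[->,#1] (-1,0)--(c); \draw[->,#2] (1,0)--(c);
\draw[->,#3] (c)--(0,1); \draw[->,#4] (c)--(0,-1);
\end{tikzpicture}}

\begin{document}

\title{A short proof of the four-valency theorem\\ for ribbon quivers and $\cM_{g,m}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of S.~Merkulov's theorem that the complex of ribbon quivers, which computes the cohomology of the moduli spaces $\cM_{g,m}$, is quasi-isomorphic to a quotient spanned by quivers of valency at most four. The proof rests on one induction, and needs neither Koszulness theorems nor spectral sequences.
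\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{Graph complexes and their small models}
T.~Willwacher \cite{W} proved that the Kontsevich graph complex $\GC_d$ has the same cohomology as the complex $\OGC_{d+1}$ of {\it quivers}, that is, of directed graphs without closed directed paths. S.~Merkulov \cite{Me1} showed that $\OGC_{d+1}$ can in turn be replaced by a quotient in which only bivalent and trivalent vertices survive.

\subsection{The ribbon case}
The compactly supported cohomology of the moduli space $\cM_{g,m}$ of smooth curves of genus $g$ with $m\geq 1$ marked points is computed by ribbon graphs \cite{Pe,Ko}, and also by a complex $\ORGC_{d+1}$ of ribbon quivers \cite{Me2}. In \cite{Me3} Merkulov introduced a quotient $\sRGC_{d+1}$ of the latter with only five types of vertices, all of valency $\leq 4$, and proved that the projection
$$
\pi:\ORGC_{d+1}\longrightarrow \sRGC_{d+1}
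$$
is a quasi-isomorphism. His proof factors $\pi$ through an intermediate complex and uses three filtrations. It relies on the Koszulness of the operad of associative algebras, of the properad of infinitesimal bialgebras and of the properad of double Lie algebras (see \cite{GK,V,Le}), and on the cohomology of two auxiliary operadic modules. The same scheme is applied to pre-Calabi--Yau algebras in \cite{Me4}.

In this note we prove the theorem directly from the definitions, which are recalled in \S 2. Whenever two neighbouring half-edges at a vertex have the same direction, we insert between them a hair of the opposite direction. Merkulov's five types of vertices then become one and the same four-valent vertex, and all other vertices get valency $\geq 6$. This reduces the theorem to one vanishing statement, Proposition~\ref{vanishing}, which we prove in \S 3 by removing four-valent vertices one at a time.

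A special case of that Proposition ($P=\emptyset$) is essentially J.~Leray's theorem \cite{Le} on double Lie algebras, in the ribbon form given to it in \cite{Me3}; it is reproved here rather than used. Two devices in our induction have precedents. Sorting graphs by what is attached at one marked place, and cancelling two of the resulting classes against each other, is the method of P.~Lambrechts and I.~Voli\'c \cite{LV} for Kontsevich's operad of graphs. Filtrations by the vertices reachable from a fixed leg are used by A.~Khoroshkin \cite{Kh} for a different properad.

\subsection{Some notation}
The ground field $\K$ has characteristic zero, and $d\in\Z$ is arbitrary. We write $[n]=\{1,\ldots,n\}$, and $\bS_n$ for the symmetric group. The sets of vertices and edges of a graph $\Ga$ are $V(\Ga)$ and $E(\Ga)$, and $\#$ denotes cardinality.

\section{\bf Reminder on ribbon quivers}

\subsection{Ribbon quivers and their splittings}\label{splittings}
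A {\it directed ribbon graph} consists of finitely many vertices, each with a finite cyclically ordered set of half-edges. Every half-edge is either incoming or outgoing. Some outgoing half-edges are paired with incoming ones to form directed {\it edges}. The unpaired half-edges are {\it hairs} (in-hairs or out-hairs); they are not counted as edges. The valency $\val(v)$ is the number of all half-edges at $v$. A {\it ribbon quiver} is a directed ribbon graph with no closed directed paths, and in particular with no loops.

A {\it corner} at $v$ is a pair $(h,h')$ formed by a half-edge at $v$ and its successor in the cyclic order; we then call $h$ and $h'$ {\it adjacent}. Thus $v$ has $\val(v)$ corners. A corner is {\it parallel} if $h$ and $h'$ are both incoming or both outgoing. A vertex is a {\it source} (resp.\ a {\it target}) if all its half-edges are outgoing (resp.\ incoming). A bivalent vertex which is neither is called {\it passing}.

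An {\it orientation} of a quiver is an ordering of its vertices if $d$ is even, and of its edges if $d$ is odd. In all vector spaces below the generators are isomorphism classes of quivers with an orientation, and a reordering multiplies a generator by the sign of the permutation.

A {\it splitting} of a vertex $v$ is given by an ordered partition $(I_1,I_2)$ of its half-edges into two non-empty cyclic intervals. It replaces $v$ by two vertices and a new edge $v_1\to v_2$, where $v_j$ carries the interval $I_j$ followed by a half of the new edge. For $d$ even the result is oriented by moving $v$ to the first place and replacing it with $v_1,v_2$. For $d$ odd the new edge is put first. (The other usual conventions differ from this one by a sign depending only on the degree.) A splitting of a quiver is a quiver. Splittings change neither the surface obtained by thickening the graph nor the distribution of the hairs among its boundaries.

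\subsection{The complex $\ORGC_{d+1}$}
Let $g\geq 0$, $m\geq 1$ and $2g+m\geq 3$. The space $\ORGC_{d+1}^{g,m}$ is spanned by connected hairless ribbon quivers of genus $g$ with $m$ labelled boundaries, whose vertices are at least bivalent and, as in \cite{Me3}, not passing. Since $\#E(\Ga)-\#V(\Ga)=2g-2+m$, the degree of a generator is
\begin{equation}\label{degree}
|\Ga|:=(d+1)(\#V(\Ga)-1)-d\,\#E(\Ga)=\#V(\Ga)-1-d(2g-1+m),
\end{equation}
and there are finitely many generators in each degree. The differential $\delta\Ga$ is the sum of all splittings of vertices of $\Ga$ which create no passing vertex. The complex $\ORGC_{d+1}$ is the product of these complexes over all $(g,m)$. By the main result of \cite{Me2} combined with \cite{Pe,Ko},
\begin{equation}\label{moduli}
H^\bullet(\ORGC^{g,m}_{d+1})\simeq H_c^{\bullet+(d-1)m+d(2g-1)}(\cM_{g,m}).
\end{equation}
We use (\ref{moduli}) only in \S\S\,\ref{corollary} and \ref{sharp}.

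\subsection{The four-valent quotient}
Call a vertex {\it good} if it is a bivalent source, a bivalent target, a trivalent vertex which is neither a source nor a target (there are two types), or a four-valent vertex without parallel corners. Let $J\subset\ORGC_{d+1}$ be spanned by the quivers with at least one vertex which is not good. Merkulov's complex is
$$
\sRGC_{d+1}:=\ORGC_{d+1}/(J+\delta J)=\prod_{g,m}\sRGC_{d+1}^{g,m}.
$$

\subsection{Main Theorem}\label{main} (Merkulov \cite{Me3}.) {\it For every $d\in\Z$ the projection $\pi:\ORGC_{d+1}\to\sRGC_{d+1}$ induces an isomorphism on cohomology.}

\smallskip

The proof occupies \S 3. Together with (\ref{moduli}) the theorem gives the following.

\subsection{Corollary}\label{corollary} {\it For all $m\geq 1$ and $2g+m\geq 3$,}
$$
H^\bullet(\sRGC^{g,m}_{d+1})\simeq H_c^{\bullet+(d-1)m+d(2g-1)}(\cM_{g,m}).
$$

\subsection{Remark on sharpness}\label{sharp}
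As observed in \cite{Me3}, a degree count shows that valency three is not enough. Here is one instance. By (\ref{degree}) and (\ref{moduli}), classes in $H^k_c(\cM_{g,m})$ are represented by quivers with $k+m+1$ vertices. E.~Looijenga \cite{Lo} proved that there is a non-zero class $\alpha\in H^6(\cM_3)$. Let $f:\cM_{3,1}\to\cM_3$ be the universal curve and $\psi$ its relative canonical class. Then $f_*(\psi\cdot f^*\alpha)=4\alpha$. Hence $H^8(\cM_{3,1})\neq 0$ and, by Poincar\'e duality, $H^6_c(\cM_{3,1})\neq 0$. Every quiver of the corresponding degree has $8$ vertices and $13$ edges, so it has a vertex of valency $\geq 4$.

\section{\bf A proof of Main Theorem \ref{main}}

\subsection{Plan}
We have to show that $J+\delta J$ is acyclic. In \S\ref{aux} we consider quivers with hairs and without parallel corners. We grade them by their {\it excess} over four-valency, and prove that they have no cohomology in positive excess. In \S\ref{completion} we transfer this grading and this result to $\ORGC_{d+1}$, where $J$ turns out to be exactly the part of positive excess. The theorem follows in \S\ref{end}.

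\subsection{An auxiliary complex of alternating quivers}\label{aux}
A ribbon quiver $G$ with hairs, possibly disconnected or empty, is {\it alternating} if it has no parallel corners and all its vertices have valency $\geq 4$. All valencies are then even. Define the {\it excess} and the {\it weight} of $G$ by
$$
e(G):=\sum_{v\in V(G)}\Big(\frac{\val(v)}{2}-2\Big)\geq 0,\qquad w(G):=e(G)+\#V(G).
$$
Let $\p G$ be the sum of those splittings of $G$ which are again alternating. These are the splittings $(I_1,I_2)$ such that $\#I_1,\#I_2\geq 3$ and $I_1$ begins and ends with incoming half-edges. The operator $\p$ preserves the weight and lowers the excess by one. Contracting an edge between two vertices without parallel corners gives a vertex without parallel corners. Hence the two new edges in a term of $\p^2G$ can be created in either order. The two orders give opposite orientations, so $\p^2=0$.

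For finite sets $P\subseteq S$, let $\sD_w(S,P)$ be spanned by the alternating quivers of weight $w$ whose out-hairs are labelled bijectively by $S$, and which satisfy the condition
\begin{equation}\label{condition}
\text{no hair with a label in $P$ is adjacent to another hair.}
\end{equation}
The in-hairs are not labelled. Every corner created by a splitting contains a half of the new edge, so splittings preserve (\ref{condition}), and $(\sD_w(S,P),\p)$ is a complex.

Each connected component of an alternating quiver has a vertex which no edge leaves, and therefore has an out-hair. An automorphism of a connected ribbon graph which fixes a half-edge is trivial. Thus the generators of $\sD_w(S,P)$ have no non-trivial automorphisms, and they form a basis once an orientation is chosen for each.

\subsubsection{\bf Proposition}\label{vanishing} {\it The cohomology of $(\sD_w(S,P),\p)$ is concentrated in excess zero.}

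\begin{proof}
We use induction on $w$, for all $S$ and $P$ at once. If $w=0$ or $S=\emptyset$, only the empty quiver can occur and there is nothing to prove. Otherwise fix a label $\ell\in S$, {\it taking $\ell\in P$ if $P\neq\emptyset$}. In any generator, let $v$ denote the vertex which carries the hair $\ell$. Write
$$
\sD_w(S,P)=A\oplus B\oplus Z,
$$
where the summands are spanned by the quivers in which, respectively,
\begin{itemize}
\item[($A$)] $\val(v)\geq 6$;
\item[($B$)] $\val(v)=4$, and the outgoing half-edge opposite to $\ell$ belongs to an edge;
\item[($Z$)] $\val(v)=4$, and the outgoing half-edge opposite to $\ell$ is a hair.
\end{itemize}
As $\p$ does not split four-valent vertices, $B$ and $Z$ are subcomplexes. By the choice of $\ell$,
\begin{equation}\label{choice}
\text{either $P=\emptyset$, or neither of the two half-edges adjacent to $\ell$ is a hair.}
\end{equation}

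\smallskip

{\it Step 1: $Z$ has no cohomology in positive excess.}
For a generator of $Z$, let $\ell,i_1,\ell',i_2$ be the half-edges at $v$ in their cyclic order. The differential preserves the label $\ell'$ and the set $T\subseteq\{i_1,i_2\}$ of those incoming half-edges at $v$ which belong to edges. So $Z$ is a direct sum of complexes indexed by the pairs $(\ell',T)$ allowed by (\ref{choice}). Delete $v$ with its four half-edges, and label the resulting new out-hairs by $T$. This maps the summand $(\ell',T)$ to
$$
\sD_{w-1}\big((S\setminus\{\ell,\ell'\})\sqcup T,\ P\setminus\{\ell,\ell'\}\big).
$$
The map is bijective. Indeed, attaching $v$ back creates no closed path, since no edge leaves $v$, and (\ref{condition}) holds at $v$ by (\ref{choice}). The map preserves the excess, and it commutes with $\p$ if $v$ (for $d$ odd, the edges at $v$) is placed last in the orientation. The claim now follows from the induction hypothesis.

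\smallskip

{\it Step 2: an isomorphism $s:A\to B$.}
For a generator $G$ of $A$, write the half-edges at $v$ in their cyclic order as
$$
\ldots,\,o_1,\,i_1,\,\ell,\,i_2,\,o_2,\,\ldots
$$
with $i_1,i_2$ incoming and $o_1,o_2$ outgoing. Let $s(G)\in B$ be the splitting of $v$ with $I_1=(i_1,\ell,i_2)$.

Conversely, in a generator of $B$ exactly one edge $v\to u$ leaves $v$. Contract it. Every edge leaving the merged vertex comes from $u$, so a closed directed path in the contracted graph would lift to one in the original graph. Hence we obtain an alternating quiver, with $\ell$ at a vertex of valency $\geq 6$. Each of its two new corners contains a half-edge adjacent to $\ell$, so by (\ref{choice}) it satisfies (\ref{condition}). This contraction is inverse to $s$.

\smallskip

{\it Step 3: the quotient $\sD_w(S,P)/Z$ is acyclic.}
Let $\phi:A\to B$ be the component of $\p$. The quotient is the mapping cone of $\phi$, up to a shift and signs, so it suffices to show that $\phi$ is bijective. Let $\lambda(G)$ be the number of vertices of $G$ which can be reached from $v$ by a directed path, $v$ included.

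A term of $\phi(G)$ moves three consecutive half-edges containing $\ell$ to a four-valent vertex. The triple $(i_1,\ell,i_2)$ gives $s(G)$. Here $\ell$ sits at the tail of the new edge, so $\lambda(s(G))=\lambda(G)+1$. For the triples $(o_1,i_1,\ell)$ and $(\ell,i_2,o_2)$ the hair $\ell$ sits at the head of the new edge. The tail cannot be reached from the head, so these terms have $\lambda\leq\lambda(G)$. Since $s^{-1}$ lowers $\lambda$ by one,
$$
s^{-1}\phi(G)=G+(\text{quivers with smaller }\lambda).
$$
Thus $s^{-1}\phi$ is unitriangular, and $\phi$ is bijective.

\smallskip

By Step 3 the complex $\sD_w(S,P)$ has the same cohomology as $Z$, and Step 1 completes the induction.
\end{proof}

\subsection{Completion of ribbon quivers}\label{completion}
Let $\Ga$ be a hairless ribbon quiver whose vertices are at least bivalent and not passing. Its {\it completion} $\widehat\Ga$ is obtained by inserting an out-hair into every corner formed by two incoming half-edges, and an in-hair into every corner formed by two outgoing ones. The vertices and edges do not change, so $\widehat\Ga$ inherits the orientation of $\Ga$. Here are the completions of the five good vertices, with the hairs dotted:
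$$
\cross{densely dotted}{densely dotted}{thick}{thick}\qquad
\cross{thick}{thick}{densely dotted}{densely dotted}\qquad
\cross{thick}{thick}{thick}{densely dotted}\qquad
\cross{thick}{densely dotted}{thick}{thick}\qquad
\cross{thick}{thick}{thick}{thick}
$$

\subsubsection{\bf Lemma}\label{bijection} {\it Completion is a bijection from the quivers $\Ga$ as above to the alternating quivers in which no two hairs are adjacent. A vertex is good if and only if its completion is four-valent.}

\begin{proof}
A vertex of valency $n$ with $a$ parallel corners becomes a vertex of even valency $n+a$ with no parallel corners. As $(n,a)=(2,0)$ is excluded, $n+a\geq 4$. Equality holds for $(n,a)=(2,2),(3,1),(4,0)$, and these are exactly the good vertices.

Conversely, erase the hairs of an alternating quiver $G$ with no adjacent hairs. Each vertex keeps at least half of its half-edges, so it is at least bivalent. Each corner of the resulting quiver either contained one hair and is parallel, or contained none and is not. So its completion is $G$. It has no passing vertex, because such a vertex would still be bivalent in $G$.
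\end{proof}

Fix $g$ and $m$, and from now on write $C:=\ORGC^{g,m}_{d+1}$ and $J$ for $J\cap C$. Put $e(\Ga):=e(\widehat\Ga)$, and let $C_e\subset C$ be spanned by the quivers of excess $e$. By the Lemma,
\begin{equation}\label{J}
J=\bigoplus_{e\geq 1}C_e .
\end{equation}

\subsubsection{\bf Lemma}\label{leading} {\it One has $\delta=\p+\delta'$, where $\p(C_e)\subset C_{e-1}$ and $\delta'(C_e)\subset C_e\oplus C_{e+1}$. Completion identifies this operator $\p$ with the differential of \S\ref{aux}.}

\begin{proof}
If $a(\Ga)$ is the number of parallel corners of $\Ga$, then
$$
e(\Ga)=\#E(\Ga)-2\,\#V(\Ga)+\tfrac12\, a(\Ga).
$$
A splitting $\Ga'$ of $\Ga$ cuts two corners and leaves the others intact. A cut corner $(h,h')$ is replaced by two corners $(h,x)$ and $(x',h')$, where $x$ and $x'$ are the halves of the new edge. One of $x,x'$ is incoming and the other is outgoing. So a parallel cut corner yields exactly one parallel corner, of the same direction, while a non-parallel one yields none or two. Hence $a(\Ga')-a(\Ga)\in\{0,2,4\}$, and accordingly $e(\Ga')-e(\Ga)\in\{-1,0,1\}$.

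If the excess drops, the parallel corners of $\Ga'$ correspond exactly to those of $\Ga$. Contracting the new edge of $\widehat{\Ga'}$ then gives $\widehat\Ga$, so $\widehat{\Ga'}$ is an alternating splitting of $\widehat\Ga$. Conversely, an alternating splitting of $\widehat\Ga$ has no adjacent hairs. By Lemma~\ref{bijection}, erasing its hairs gives a splitting of $\Ga$ of excess $e(\Ga)-1$ with no univalent or passing vertices. These two constructions are mutually inverse. The signs agree because hairs play no role in orientations.
\end{proof}

\subsubsection{\bf Proposition}\label{exact} {\it The cohomology of $(C,\p)$ is concentrated in excess zero.}

\begin{proof}
Only the labels need attention. The operator $\p$ preserves the weight $w$ and the number $N$ of out-hairs of $\widehat\Ga$, so we may fix both. Taking $\bS_N$-coinvariants is exact in characteristic zero, so we may also assume that the out-hairs are labelled by $[N]$.

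Every boundary of $\widehat\Ga$ carries an out-hair. Indeed, order the vertices of $\Ga$ so that all edges point forwards. At the last vertex met by a given boundary, that boundary passes through a corner with two incoming half-edges. The labelling of the boundaries is therefore recorded by the surjection $\beta:[N]\to[m]$ sending an out-hair to the label of its boundary. The differential preserves $\beta$, so we may fix it as well.

Of two adjacent hairs in an alternating quiver, one is an out-hair. Hence Lemmas~\ref{bijection} and~\ref{leading} identify our complex with the span of those generators of $\sD_w([N],[N])$ which are connected, have genus $g$, and whose boundaries partition $[N]$ into the fibres of $\beta$. Splittings change none of these data, so this span is a direct summand of the complex $\sD_w([N],[N])$. Now apply Proposition~\ref{vanishing}.
\end{proof}

\subsection{End of the proof}\label{end}
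By (\ref{J}) and Lemma~\ref{leading}, the kernel of $\pi$ on $C$ is
$$
K:=J+\delta J=\p C_1\oplus C_1\oplus C_2\oplus\cdots .
$$
Let $x\in K$ be a non-zero $\delta$-cycle of some fixed degree, and let $x_e\in C_e$ be its non-zero component of lowest excess. The component of $\delta x$ of excess $e-1$ is $\p x_e$, so $\p x_e=0$. It follows that $x_e=\p y$ for some $y\in C_{e+1}\subset K$ of degree $|x|-1$. For $e\geq 1$ this is Proposition~\ref{exact}, and for $e=0$ it is the above description of $K$.

Now $x-\delta y$ is a cycle in $K$ all of whose components have excess $>e$. The excess is bounded in each degree, so after finitely many such steps we reach zero. Thus $x\in\delta K$, the complex $K$ is acyclic, and $\pi$ is a quasi-isomorphism on $\ORGC^{g,m}_{d+1}$. Taking the product over all $(g,m)$ proves Main Theorem~\ref{main}. \hfill$\square$

\subsection{Remark on the relations}
The proof also shows that $\sRGC^{g,m}_{d+1}=C_0/\p C_1$ as a vector space. The completion of a generator of $C_1$ has exactly one six-valent vertex, and this vertex has three alternating splittings. Its hairs are pairwise non-adjacent, so there are five possibilities: three hairs, two hairs of the same direction, two opposite hairs, one hair, or none. They give, in this order, the five families of three-term relations (I)--(V) listed in \cite[\S 2]{Me3}. Each of these is therefore the double Jacobi identity (V) with some legs erased.

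\end{document}
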